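\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\fl}{\mathfrak{L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Dim}{\mathrm{Dim_H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Macroscopic Hausdorff measure of the level sets of the Airy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
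\maketitle

\begin{abstract}
We prove a zero--infinity law for the upper and lower level sets of the Airy$_1$ and Airy$_2$ processes. For every monotone boundary and every concave measure function, an explicit integral decides whether the macroscopic Hausdorff measure of the level set is finite. This contains the dimension formulas of Bhattacharjee and Pu, settles the critical cases, and gives integral tests for the peaks and valleys of both processes. The proof rests on hitting estimates that are sharp up to constants for arbitrary bounded sets. We derive these from the directed landscape.
\end{abstract}

\bigskip
\noindent{\it MSC 2020 subject classification: 60K35, 60G70, 60F20, 28A78.}\\
\noindent{\it Keywords: Airy processes, level sets, macroscopic Hausdorff measure, integral test, directed landscape.}

\section{Introduction}

The stationary processes $\ca_1$ and $\ca_2$, found in \cite{Sas05} and \cite{PS02}, describe the height fluctuations of flat and curved interfaces in the KPZ universality class. The first-order growth of their maxima and minima was determined by Pu \cite{Pu23} and by Basu and Bhattacharjee \cite{BaB24}. Bhattacharjee and Pu \cite{BP25} then measured how often a fraction $\gamma$ of this growth is reached. For the sets
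\begin{align*}
\cu_1(\gamma)&=\{t>\e:\ca_1(t)>\tfrac\gamma2(\tfrac32\log t)^{2/3}\},&
\cu_2(\gamma)&=\{t>\e:\ca_2(t)>\gamma(\tfrac34\log t)^{2/3}\},\\
\cl_1(\gamma)&=\{t>\e:\ca_1(t)<-\gamma(3\log t)^{1/3}\},&
\cl_2(\gamma)&=\{t>\e:\ca_2(t)<-\gamma(12\log t)^{1/3}\},
\end{align*}
they proved that, for $\gamma\in(0,1)$ and $i=1,2$,
\begin{equation}\label{eq:BP}
\Dim(\cu_i(\gamma))=1-\gamma^{3/2},\qquad \Dim(\cl_i(\gamma))=1-\gamma^3\qquad\text{a.s.}
\end{equation}
Here $\Dim$ is the macroscopic Hausdorff dimension of Barlow and Taylor \cite{BaT89,BaT92}.

Formula \eqref{eq:BP} does not tell whether the Hausdorff measure at the critical exponent is finite, nor whether the sets with $\gamma=1$ are bounded. We answer both questions, for all monotone boundaries and all measure functions.

Throughout, $X$ is one of the four processes below, and $\theta$ and $\mu$ are the corresponding functions of $x\ge1$:
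\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
X&\theta(x)&\qquad\mu(x)\\ \hline
\ca_1&x^{1/2}&x^{1/4}\exp(-\frac{4\sqrt2}{3}x^{3/2})\\
\ca_2&x^{1/2}&x^{-1/2}\exp(-\frac43x^{3/2})\\
-\ca_1&x^2&x^{63/16}\exp(-\frac13x^3-\frac23x^{3/2})\\
-\ca_2&x^2&x^{31/8}\exp(-\frac1{12}x^3)
\end{array}
\]
For a function $g$, put
\[
\ce(g):=\{t>\e:X(t)>g(t)\}.
\]
We call $\varphi:(0,\infty)\to(0,\infty)$ a \emph{measure function} if $\varphi(r)$ is nondecreasing and $\varphi(r)/r$ is nonincreasing. Every positive concave function qualifies, in particular $r^\rho$ for $\rho\in[0,1]$. The macroscopic Hausdorff $\varphi$-measure of a set $E$ is $\sum_n\nu_\varphi^n(E)$, where $\nu^n_\varphi$ is the shell content recalled in Section \ref{sec:pre}.

\begin{theorem}\label{th:main}
Let $g:[\e,\infty)\to[1,\infty)$ be nondecreasing and let $\varphi$ be a measure function. Then, almost surely,
\[
\sum_{n=1}^\infty\nu_\varphi^n(\ce(g))\ \begin{cases}<\infty&\text{if }\ \int_\e^\infty\varphi(1/t)\,\mu(g(t))\,\d t<\infty,\\[1mm]
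=\infty&\text{if }\ \int_\e^\infty\varphi(1/t)\,\mu(g(t))\,\d t=\infty.\end{cases}
\]
\end{theorem}

The choice $\varphi\equiv1$ gives a test of Kolmogorov--Erd\H{o}s type, and the powers give the dimension.

\begin{corollary}\label{cor:test}
Let $g$ be as in Theorem \ref{th:main}. Almost surely, $\ce(g)$ is unbounded if and only if $\int_\e^\infty\mu(g(t))\,\d t=\infty$, and
\begin{equation}\label{eq:dim}
\Dim(\ce(g))=\max\Big\{0,\ 1-\liminf_{t\to\infty}\frac{\log(1/\mu(g(t)))}{\log t}\Big\}.
\end{equation}
\end{corollary}

Formula \eqref{eq:dim} includes \eqref{eq:BP}. Although \eqref{eq:BP} is the same for the two processes, their valleys behave differently at the critical exponent.

\begin{corollary}\label{cor:critical}
The following hold almost surely.
\begin{enumerate}
\item[(i)] Let $\gamma\in(0,1]$, and take $\varphi(r)=r^{1-\gamma^{3/2}}$ for the upper level sets and $\varphi(r)=r^{1-\gamma^3}$ for the lower ones. Then $\cu_1(\gamma)$, $\cu_2(\gamma)$ and $\cl_2(\gamma)$ have infinite $\varphi$-measure, whereas $\cl_1(\gamma)$ has finite $\varphi$-measure. In particular, $\cu_1(1)$, $\cu_2(1)$ and $\cl_2(1)$ are unbounded and $\cl_1(1)$ is bounded.
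\item[(ii)] Write $\mu(x)=x^a\e^{-\Lambda(x)}$ as in the table. For $X=\ca_1,\ca_2,-\ca_1,-\ca_2$ respectively,
\[
\limsup_{t\to\infty}\frac{\Lambda(X(t)_+)-\log t}{\log\log t}=\frac76,\quad\frac23,\quad\frac{37}{16},\quad\frac{55}{24}.
\]
\end{enumerate}
\end{corollary}

Statements of this precision require the hitting probabilities up to constant factors. Set $p(x):=\P\{X(0)>x\}$. Let $N_x(F)$ be the largest number of points of $F$ whose mutual distances are at least $\theta(x)^{-2}$. We write $\asymp$ for two-sided bounds with absolute constants.

\begin{theorem}\label{th:hit}
Uniformly over $x\ge1$ and nonempty bounded sets $F\subset\R$,
\[
\P\Big\{\sup_{t\in F}X(t)>x\Big\}\asymp\min\{1,\,N_x(F)\,p(x)\}.
\]
In particular, uniformly over $x\ge1$ and $T\ge1$,
\begin{equation}\label{eq:hit}
\P\Big\{\sup_{t\in[0,T]}X(t)>x\Big\}\asymp\min\{1,\,T\mu(x)\}.
\end{equation}
\end{theorem}

The closest earlier result concerns $X=\ca_1$. Chen and Pu \cite{CP26} found the exact asymptotics of the left side of \eqref{eq:hit} for fixed $T$, together with joint exceedance bounds and a Gumbel limit. They note that the tail asymptotics and the Gumbel limit can also be extracted from the work of Ferrari and Liu \cite{FL24}. For intervals and $X=\ca_1$, these results are more precise than \eqref{eq:hit}. For $X=\ca_2$, an upper bound that is sharp up to a power of $x$ appears in \cite{FV21}. For the minima, the estimates of \cite{BaB24,BP25} identify the coefficient of $x^3$ in the exponent, and we know of no sharper ones. We do not identify the constants in \eqref{eq:hit}; Theorem \ref{th:main} does not depend on them.

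Passing from local exceedance estimates to an integral test is classical for Gaussian processes \cite{Pic69,QW72}, and the use of $\Dim$ for tall peaks goes back to \cite{KKX17}. The main new ingredient here is Proposition \ref{p:near} for the lower tails. It shows that a valley of depth $x$ has width of order $x^{-4}$. We prove it by cutting a thin time slab off the directed landscape. Cutting at an intermediate time is also the basic device of the last passage arguments in \cite{BaB24,BP25}. Here the thickness of the slab is tuned to the level, so that only constant factors are lost.

\section{Preliminary}\label{sec:pre}

The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

For $E\subset(\e,\infty)$, $n\ge1$ and a measure function $\varphi$, define
\[
\nu_\varphi^n(E):=\inf\sum_i\varphi\big(\e^{-n}\,\mathrm{length}(Q_i)\big).
\]
The infimum runs over finite covers of the shell $E\cap[\e^n,\e^{n+1})$ by intervals $Q_i$ of length at least $1$. An empty shell has content $0$. The dimension $\Dim(E)$ is the infimum of those $\rho>0$ for which the same expression with $\varphi(r)=r^\rho$ is summable in $n$. It is at most $1$. For $\varphi\equiv1$, the sum is finite exactly when $E$ is bounded.

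We have $\P\{\ca_1(0)\le s\}=F_1(2s)$ and $\P\{\ca_2(0)\le s\}=F_2(s)$, where $F_1$ and $F_2$ are the Tracy--Widom distributions. By \cite{BBD08}, for $s\ge1$,
\begin{equation}\label{eq:TW}
\begin{aligned}
1-F_1(s)&\asymp s^{-3/4}\e^{-\frac23s^{3/2}},&\qquad F_1(-s)&\asymp s^{-1/16}\e^{-\frac1{24}s^3-\frac1{3\sqrt2}s^{3/2}},\\
1-F_2(s)&\asymp s^{-3/2}\e^{-\frac43s^{3/2}},& F_2(-s)&\asymp s^{-1/8}\e^{-\frac1{12}s^3}.
\end{aligned}
\end{equation}
Hence $\mu(x)\asymp\theta(x)^2p(x)$ in all four cases. We also note that
\begin{equation}\label{eq:mu}
\mu(x)\le C\e^{-x^{3/2}},\qquad \mu(x')\le C\mu(x)\qquad(1\le x\le x').
\end{equation}
Both Airy processes are ergodic; see \cite[Theorem 1.1]{Pu23} and \cite{PS02,CS14}. The process $\ca_2$ is associated \cite[Section 3]{Pu23}, so its decreasing events are positively correlated.

Let $\fl(y,s;u,t)$, $s<t$, be the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV22}. Put
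\[
K(y,s;u,t):=\fl(y,s;u,t)+\frac{(u-y)^2}{t-s},\qquad R(y,u):=K(y,0;u,1).
\]
We use the following facts from \cite[Section 10]{DOV22}.
\begin{enumerate}
\item[(L1)] $\fl$ is continuous and has independent increments over disjoint time intervals. For $r<s<t$, we have $\fl(y,r;u,t)=\max_z\{\fl(y,r;z,s)+\fl(z,s;u,t)\}$.
\item[(L2)] $K(\cdot,s;\cdot,s+\sigma)$ has the law of $\sigma^{1/3}R(\sigma^{-2/3}\,\cdot,\sigma^{-2/3}\,\cdot)$. The law of $R$ is invariant under all translations of $\R^2$, and $R(0,\cdot)$ and $R(\cdot,0)$ are Airy$_2$ processes.
\item[(L3)] $\P\{\sup_{[0,1]}|\ca_2|>s\}\le C\e^{-cs^{3/2}}$ for $s\ge0$.
\end{enumerate}

The next lemma is a form of the spatial mixing estimate of Himwich and Parekh \cite[Section 3]{HP24}. We recall the argument.

\begin{lemma}\label{lem:mix}
Let $y_0,u_0\in\R$ and $D>0$. Suppose that the event $A$ is determined by $\{R(y,u):y\le y_0,\,u\le u_0\}$ and the event $B$ by $\{R(y,u):y\ge y_0+D,\,u\ge u_0+D\}$. Then
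\[
|\P(A\cap B)-\P(A)\P(B)|\le C\e^{-cD^3}.
\]
\end{lemma}

\begin{proof}
By (L2), we may take $y_0=u_0=-D/2$. In exponential last passage percolation, the rescaled passage times between the antidiagonals through $(0,0)$ and $(N,N)$ converge in law to $\fl(\cdot,0;\cdot,1)$ \cite{DV21}. Consider the geodesic with both rescaled endpoints at $-D/2$, and the one with both at $D/2$. For large $N$, the probability that either touches the diagonal is at most $C\e^{-cD^3}$ \cite[Proposition C.9]{BGZ21}.

If neither does, then by the ordering of geodesics the two families of passage times agree with their versions restricted to the two sides of the diagonal. The restricted families are independent. Letting $N\to\infty$ proves the bound for finite-dimensional continuity events, and the general case follows by approximation.
\end{proof}

To treat the two processes together, let $\kappa\in\{0,1\}$ and define
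\[
H_s(u):=\begin{cases}\sup_y\fl(y,0;u,s),&\kappa=0,\\ K(0,0;u,s),&\kappa=1,\end{cases}\qquad\qquad H:=H_1.
\]
The process $H_s$ is stationary and has the law of $s^{1/3}H(s^{-2/3}\,\cdot)$. For $\kappa=1$, $H$ is an Airy$_2$ process. For $\kappa=0$, it has the law of $2^{1/3}\ca_1(2^{-2/3}\,\cdot)$; see \cite[Corollary 4.2]{NQR20} and \cite[(4.15)]{MQR21}. Completing the square in (L1) gives, for $s,\sigma>0$,
\begin{equation}\label{eq:comp}
H_{s+\sigma}(u)=\sup_y\Big\{H_s(y)+K(y,s;u,s+\sigma)-\frac{(y-bu)^2}{b\sigma}\Big\},\qquad b=\Big(\frac{s}{s+\sigma}\Big)^{\kappa}.
\end{equation}
The fields $H_s$ and $K(\cdot,s;\cdot,s+\sigma)$ in this formula are independent.

\section{Hitting probabilities of the level sets}\label{sec:hit}

We first state three estimates, whose proofs are postponed to Section \ref{sec:DL}. In them, $x,x'\ge1$ and $\theta=\theta(x)$.

\begin{proposition}\label{p:cell}
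$\P\{\sup_{t\in[0,\theta^{-2}]}X(t)>x\}\le Cp(x)$.
\end{proposition}

\begin{proposition}\label{p:near}
For all $t\ge0$,
\[
\P\{X(0)>x,\ X(t)>x\}\le Cp(x)\exp\big(-c\min\{(\theta^2t)^{1/3},\theta\}\big).
\]
\end{proposition}

\begin{proposition}\label{p:far}
For all $t\ge C\max\{x,x'\}^{40}$,
\[
\P\{X(0)>x,\ X(t)>x'\}\le Cp(x)p(x').
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:hit}]
Choose $D\subset F$ consisting of $N_x(F)$ points at mutual distances at least $\theta^{-2}$. By maximality, $F$ is covered by $2N_x(F)$ intervals of length $\theta^{-2}$. The upper bound then follows from Proposition \ref{p:cell}.

For the lower bound, let $S:=\#\{t\in D:X(t)>x\}$, so that $\E S=N_x(F)p(x)$. Fix $s\in D$. The $k$th point of $D$ to the right of $s$ is at distance at least $k\theta^{-2}$ from $s$. By Proposition \ref{p:near} and $\theta\ge x^{1/2}$,
\[
\sum_{t\in D,\ 0\le t-s\le Cx^{40}}\P\{X(s)>x,\,X(t)>x\}\le Cp(x)\Big(\sum_{k\ge0}\e^{-ck^{1/3}}+x^{40}\theta^2\e^{-c\theta}\Big)\le Cp(x).
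\]
Proposition \ref{p:far} applies to all other pairs. Thus $\E S^2\le C(\E S+(\E S)^2)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:second}
\P\{S\ge1\}\ge c\min\{1,\E S\}.
\end{equation}
This is the lower bound. Finally, \eqref{eq:hit} follows from $N_x([0,T])\asymp T\theta^2$.
\end{proof}

\section{Macroscopic Hausdorff measure of the level sets}\label{sec:main}

We normalize $\varphi(1)=1$ and write $x_n:=g(\e^n)$ and $\nu^n:=\nu_\varphi^n(\ce(g))$. By \eqref{eq:mu} and the monotonicity assumptions, the integral in Theorem \ref{th:main} is finite if and only if
\begin{equation}\label{eq:series}
\sum_n\varphi(\e^{-n})\,\e^n\mu(x_n)<\infty.
\end{equation}
Since $\varphi(\e^{-n-1})\asymp\varphi(\e^{-n})$, we may also replace $x_n$ by $x_{n+1}$ in this series.

\begin{proof}[Proof of Theorem \ref{th:main}: convergence]
Cover $[\e^n,\e^{n+1})$ by at most $C\e^n$ unit intervals, and keep those on which $X$ exceeds $x_n$ somewhere. These cover the $n$th shell of $\ce(g)$. By \eqref{eq:hit}, $\E\nu^n\le C\varphi(\e^{-n})\e^n\mu(x_n)$. Hence \eqref{eq:series} implies $\sum_n\nu^n<\infty$ almost surely.
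\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: divergence]
Put $\lambda_n:=\mu(x_{n+1})$ and assume that $\sum_n\varphi(\e^{-n})\e^n\lambda_n=\infty$. For $n\ge2$, every $t\in[\e^n,\e^{n+1})$ with $X(t)>x_{n+1}$ lies in $\ce(g)$. We first show that $\sum_n\nu^n=\infty$ with positive probability. At least one of the following two cases occurs.

\smallskip
\emph{Case 1: the series diverges over the $n$ with $\e^n\lambda_n\ge1$.}
For such $n\ge2$, let $\ell_n:=\max\{1,1/\lambda_n\}\le\e^n$. Place $M_n:=\lfloor\e^n/\ell_n\rfloor$ disjoint blocks of length $\ell_n$ in $[\e^n,\e^{n+1})$. By \eqref{eq:hit}, each block meets $\ce(g)$ with probability at least some absolute $c_1>0$. So the event $A_n$ that at least $c_1M_n/2$ blocks meet $\ce(g)$ has probability at least $c_1/2$.

Suppose that $A_n$ occurs, and cover the shell by intervals of lengths $q_i\ge1$. If some $q_i\ge\e^n$, the cover costs at least $1$. Otherwise $\varphi(q_i\e^{-n})\ge\max\{\varphi(\e^{-n}),q_i\e^{-n}\}$ for every $i$. The $i$th interval meets at most $2+q_i/\ell_n$ blocks, so
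\[
\frac{c_1M_n}2\le\sum_i\Big(2+\frac{q_i}{\ell_n}\Big)\le\Big(\frac2{\varphi(\e^{-n})}+\frac{\e^n}{\ell_n}\Big)\sum_i\varphi(q_i\e^{-n}).
\]
Now $M_n\ge\e^n/(2\ell_n)$, and $1/\ell_n\ge c\lambda_n$ because $\mu$ is bounded. Therefore
\[
\nu^n\ge c\,w_n\mathbf 1_{A_n},\qquad\text{where }w_n:=\min\{1,\varphi(\e^{-n})\e^n\lambda_n\}.
\]
With all sums restricted to the present indices, $W_N:=\sum_{n\le N}w_n\to\infty$. The variable $\sum_{n\le N}w_n\mathbf 1_{A_n}$ is at most $W_N$ and has mean at least $c_1W_N/2$. It is therefore at least $c_1W_N/4$ with probability at least $c_1/4$. Letting $N\to\infty$ proves the claim in this case.

\smallskip
\emph{Case 2: the series diverges over the $n$ with $\e^n\lambda_n<1$.}
By \eqref{eq:mu}, the terms with $x_{n+1}>n$ are summable. So the series diverges over a set $\mathcal N$ of large integers of the same parity that satisfy $\e^n\lambda_n<1$ and $x_{n+1}\le n$.

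For $n\in\mathcal N$, let $S_n$ count the points $t\in\theta(x_{n+1})^{-2}\Z\cap[\e^n,\e^{n+1})$ with $X(t)>x_{n+1}$, and let $B_n:=\{S_n\ge1\}$. By \eqref{eq:second}, $\P(B_n)\asymp\E S_n\asymp\e^n\lambda_n$. For $n<n'$ in $\mathcal N$, the two shells are at distance at least $\e^{n'}-\e^{n'-1}$ and both levels are at most $n'$. Proposition \ref{p:far} then gives
\[
\P(B_n\cap B_{n'})\le\E[S_nS_{n'}]\le C\,\P(B_n)\P(B_{n'}).
\]
Consequently $Y_N:=\sum_{n\in\mathcal N,\,n\le N}\varphi(\e^{-n})\mathbf 1_{B_n}$ satisfies $\E Y_N\to\infty$ and $\E Y_N^2\le\E Y_N+C(\E Y_N)^2$. By the Paley--Zygmund inequality, $Y_N\to\infty$ with positive probability. Since $\nu^n\ge\varphi(\e^{-n})\mathbf 1_{B_n}$, the claim follows.

\smallskip
It remains to prove a zero--one law. For $s\in[0,1]$, let $\ce^s$ be the level set of $X(s+\cdot)$ for the same $g$. As $g$ is nondecreasing, $t\in\ce(g)$ and $t>\e+1$ imply $t-s\in\ce^s$. Hence
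\[
\nu^n\le\nu_\varphi^{n-1}(\ce^s)+\nu_\varphi^n(\ce^s)\qquad(n\ge2).
\]
The event $\{\sum_n\nu^n=\infty\}$ is thus contained in its shift by $s$, which has the same probability. So it is invariant under all shifts, up to null sets. By ergodicity it has probability one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
The first assertion is the case $\varphi\equiv1$. For the second, let $\beta\in[0,\infty]$ be the $\liminf$ in \eqref{eq:dim}. The integral $\int_\e^\infty t^{-\rho}\mu(g(t))\,\d t$ converges if $\rho>1-\beta$. If $\rho<1-\beta$, then $t^{1-\rho}\mu(g(t))$ is unbounded. By \eqref{eq:mu}, the integral over $[t/2,t]$ is at least a constant multiple of this quantity, so the integral diverges. Now apply Theorem \ref{th:main} with $\varphi(r)=r^\rho$ for rational $\rho\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
Changing $g$ on a bounded interval affects only finitely many shells. For the boundaries of $\cu_1,\cu_2,\cl_1,\cl_2$ and the measure functions in (i), the quantity $t\,\varphi(1/t)\mu(g(t))$ is of order
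\[
(\log t)^{1/6},\qquad(\log t)^{-1/3},\qquad(\log t)^{21/16}\e^{-\frac23\gamma^{3/2}\sqrt{3\log t}},\qquad(\log t)^{31/24},
\]
respectively. Only the third is integrable against $\d t/t$, which proves (i).

For (ii), define $g(t)$ for large $t$ by $\Lambda(g(t))=\log t+\alpha\log\log t$. Then $\mu(g(t))$ is of order $t^{-1}(\log t)^{\beta-\alpha}$, with $\beta=\frac16,-\frac13,\frac{21}{16},\frac{31}{24}$ respectively. By Corollary \ref{cor:test}, $\ce(g)$ is unbounded exactly when $\alpha\le1+\beta$.
\end{proof}

\section{Estimates in the directed landscape}\label{sec:DL}

Constant rescalings of space and height affect only the constants in Propositions \ref{p:cell}--\ref{p:far}. So it suffices to prove them for $X=\pm H$. In this section $p=p(x)=\P\{\pm H(0)>x\}$, and it is convenient to take
\[
\theta=2x^{1/2}\quad\text{if }X=H,\qquad\qquad\theta=x^2\quad\text{if }X=-H.
\]

We begin with the effect of a change of level. For $X=H$, \eqref{eq:TW} gives $p(x)\asymp x^{-a}\e^{-\frac43x^{3/2}}$ with $a\in\{\frac34,\frac32\}$. It follows that
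\begin{equation}\label{eq:ratio+}
\P\{H(0)>x-z\}\le Cp\,\e^{\theta z}\qquad(x\ge1,\ z\in\R).
\end{equation}
Indeed, by convexity, $\frac43(x-z)_+^{3/2}\ge\frac43x^{3/2}-\theta z$. This suffices when $z\le x/2$. When $z>x/2$, the two sides differ by at least $cx^{3/2}$, which absorbs the factor $x^a$.

For $X=-H$, \eqref{eq:TW} gives $p(x)\asymp\e^{-\Phi(x)}$ with $\Phi'(x)\asymp x^2$ on $[1,\infty)$. Since $H_s(0)$ has the law of $s^{1/3}H(0)$, we obtain for $x\ge1$, $z\ge0$ and $s\in(0,1]$,
\begin{equation}\label{eq:ratio-}
\P\{H_s(0)\le-x+z\}\le Cp\,\e^{C\theta z},\qquad\P\{H_s(0)\le-x-z\}\le Cp\,\e^{-c\theta z}.
\end{equation}

\subsection{Proof of Proposition \ref{p:cell}}

For $X=H$ we prove a slightly stronger statement.

\begin{lemma}\label{lem:cell}
Let $X=H$. For $x\ge1$ and $z\in\R$,
\[
\P\Big\{\sup_{[0,\theta^{-2}]}H>x-z\Big\}\le Cp\,\e^{\theta(z+|z|/24)}.
\]
\end{lemma}

\begin{proof}
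Let $\sigma:=\theta^{-3}\le1/8$, and let $Y$ be the leftmost maximizer of $H$ on $[0,\sigma^{2/3}]$. By \eqref{eq:comp},
\[
H_{1+\sigma}(0)\ge H(Y)+K(Y,1;0,1+\sigma)-2\sigma^{1/3}.
\]
Given $H$, the middle term has the law of $\sigma^{1/3}\ca_2(0)$. Therefore
\[
\P\{\ca_2(0)>2\}\,\P\{H(Y)>x-z\}\le\P\{H(0)>(1+\sigma)^{-1/3}(x-z)\}.
\]
The last level is at least $x-z-\sigma(x+|z|)/3$. Since $\theta\sigma x=1/4$ and $\sigma/3\le1/24$, the lemma follows from \eqref{eq:ratio+}.
\end{proof}

Taking $\kappa=1$, $z=0$ and a union bound, we record that
\begin{equation}\label{eq:A2sup}
\P\Big\{\sup_{[0,1]}\ca_2>s\Big\}\le C\e^{-\frac43s^{3/2}}\qquad(s\ge0).
\end{equation}

Now let $X=-H$. We may assume $x\ge2$, and again put $\sigma:=\theta^{-3}$. Choosing $y=0$ in \eqref{eq:comp} gives
\[
\inf_{[0,\theta^{-2}]}H\ge H_{1-\sigma}(0)-\theta^{-1}(1+\Xi).
\]
Here $\Xi$ is independent of $H_{1-\sigma}$ and has the law of $\sup_{[0,1]}|\ca_2|$. By \eqref{eq:ratio-} and (L3), the infimum is below $-x$ with probability at most $Cp\,\E\e^{C(1+\Xi)}\le Cp$. \qed

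\subsection{Proof of Proposition \ref{p:near}}

Let $C_0\ge1$ be a large constant, fixed below, and put
\[
m:=\min\{(\theta^2t/C_0)^{1/3},\,\theta/3\}.
\]
It suffices to bound the probability by $Cp\,\e^{-cm}$. The trivial bound $p$ allows us to assume that $m$ exceeds any given constant. Define
\[
\vep:=(m/\theta)^3\le\tfrac1{27},\qquad b:=(1-\vep)^\kappa\in[\tfrac{26}{27},1],\qquad r:=t\vep^{-2/3}\ge C_0m.
\]
We cut the landscape at time $1-\vep$ and rescale. With the upper signs for $X=H$ and the lower signs for $X=-H$, set
\[
f(y):=\frac{H_{1-\vep}(\vep^{2/3}y)\mp x}{\vep^{1/3}},\qquad
\tilde R(y,u):=\frac{K(\vep^{2/3}y,1-\vep;\vep^{2/3}u,1)}{\vep^{1/3}}.
\]
Then $\tilde R$ is a copy of $R$ that is independent of $f$. By \eqref{eq:comp},
\begin{equation}\label{eq:Z}
Z(u):=\frac{H(\vep^{2/3}u)\mp x}{\vep^{1/3}}=\sup_y\Big\{f(y)+\tilde R(y,u)-\frac{(y-bu)^2}{b}\Big\}.
\end{equation}
The event to be estimated is $\{\pm Z(0)>0,\ \pm Z(r)>0\}$. Note that $\theta\vep^{1/3}=m$.

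\begin{proof}[Proof for $X=H$]
We claim that, for every unit interval $I$ and all $z\in\R$,
\begin{equation}\label{eq:fup}
\P\Big\{\sup_If>-z\Big\}\le Cp\exp\Big(-\frac{m^3}{13}+mz+\frac{m|z|}{10}\Big).
\end{equation}
Let $\lambda:=(1-\vep)^{-1/3}\in[1+\vep/3,\,1.02]$. By scaling, the left side is the probability that $H$ exceeds $x-z'$ on an interval of length at most $2m^2\theta^{-2}$, where $z'=\lambda\vep^{1/3}z-(\lambda-1)x$. Since $\theta x\vep/3=m^3/12$,
\[
\theta\Big(z'+\frac{|z'|}{24}\Big)\le\lambda m\Big(z+\frac{|z|}{24}\Big)-\frac{23}{24}\cdot\frac{m^3}{12}.
\]
Lemma \ref{lem:cell} and a union bound over $3m^2$ intervals now give \eqref{eq:fup}, because $23/288>1/13$.

For $u\in\{0,r\}$ and $j\in\Z$, let $F_{u,j}$ and $R_{u,j}$ be the suprema of $f$ and $\tilde R(\cdot,u)$ over $[bu+j,bu+j+1]$. If $Z(u)>0$, then for some $j$,
\begin{equation}\label{eq:cellj}
F_{u,j}+R_{u,j}>(|j|-1)_+^2.
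\end{equation}
By (L3), $\E\e^{1.1m|R_{u,j}|}\le C\e^{Cm^3}$. Conditioning on $\tilde R$ and using \eqref{eq:fup}, we see that \eqref{eq:cellj} has probability at most $Cp\exp(Cm^3-0.9m(|j|-1)_+^2)$. Hence, for a large constant $C_1$, the indices $|j|>C_1m$ contribute at most $Cp\,\e^{-m^3}$ in total.

Put $S_u:=\max_{|j|\le C_1m}R_{u,j}$ and $S:=\min\{S_0,S_r\}$. Suppose that, for both values of $u$, \eqref{eq:cellj} holds with some $|j|\le C_1m$. Then one of the corresponding $F_{u,j}$ exceeds $-S$. By \eqref{eq:fup}, this has probability at most
\begin{equation}\label{eq:nearup}
Cm\,p\,\e^{-m^3/13}\,\E\e^{1.1mS_+}.
\end{equation}
If $C_0\ge10C_1$, Lemma \ref{lem:mix} applies to $S_0$ and $S_r$ with $D=r/2$. Together with \eqref{eq:A2sup}, it gives for $s\ge0$,
\[
\P\{S>s\}\le C\min\big\{m^2\e^{-\frac83s^{3/2}}+\e^{-cr^3},\ m\e^{-\frac43s^{3/2}}\big\}.
\]
We use the first bound for $s\le m^2$ and the second for $s>m^2$. Since $\sup_{s\ge0}(\xi s-\frac83s^{3/2})=\xi^3/48$ for $\xi>0$,
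\[
\E\e^{1.1mS_+}\le C+Cm^5\big(\e^{(1.1m)^3/48}+\e^{1.1m^3-cr^3}\big)\le C\e^{m^3/30},
\]
provided $C_0$ is large. So \eqref{eq:nearup} is at most $Cp\,\e^{-cm^3}$, which finishes this case.
\end{proof}

For the lower tail we need a rough lower bound on the probability of staying under a parabola.

\begin{lemma}\label{lem:parabola}
For $k\ge1$, we have $\P\{\sup_y(\ca_2(y)-y^2/2)\le-k\}\ge\e^{-Ck^{7/2}}$.
\end{lemma}

\begin{proof}
On $[j-\frac12,j+\frac12]$ we have $y^2\ge j^2/4$. By association and stationarity, the probability is at least
\[
\prod_{j\in\Z}\P\Big\{\sup_{[-1/2,1/2]}\ca_2\le j^2/8-k\Big\}.
\]
By (L3), the factors with $|j|\ge C\sqrt k$ have product at least $1/2$. Each remaining factor is at least $\P\{\sup_y(\ca_2(y)-y^2)\le-k-\frac14\}$. This supremum has the law of $H(0)$ for $\kappa=0$, so the factor is at least $\e^{-Ck^3}$ by \eqref{eq:TW}.
\end{proof}

\begin{proof}[Proof for $X=-H$]
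Put $d:=br$ and $k:=m^{1/3}$, and define
\[
V:=\sup_y\{f(y)-(y-d)^2/b\},\qquad W:=\sup_y\{f(y)-2(y-d)^2\}.
\]
We first show that $f$ is unlikely to be either too high or too low around $d$. For the remaining profiles, the event $Z(r)<0$ has a cost that is nearly independent of the event $Z(0)<0$.

\smallskip
\emph{Step 1: $\P\{Z(r)<0,\ V>m\}\le Cp\,\e^{-m}$.}
By \eqref{eq:ratio-}, for $\ell\ge0$,
\begin{equation}\label{eq:V}
\P\{V\le\ell\}\le\P\{f(d)\le\ell\}\le Cp\,\e^{Cm\ell}.
\end{equation}
Condition on $f$. If $V>j\ge1$, there is a point $y$, depending only on $f$, at which $Z(r)<0$ forces $\tilde R(y,r)<-j$. This has conditional probability at most $C\e^{-cj^3}$. In particular $V=\infty$ contributes nothing. Summing over the events $\{j<V\le j+1\}$ gives the bound
\[
Cp\sum_{j\ge\lfloor m\rfloor}\e^{Cm(j+1)-cj^3}\le Cp\,\e^{-m}.
\]

\smallskip
\emph{Step 2: $\P\{W\le k\}\le Cp\,\e^{-m}$.}
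We let the profile evolve for a quarter of the remaining time. Let $\sigma:=\vep/4$, $s':=1-\vep+\sigma$ and $y_0:=\vep^{2/3}d$. On $\{W\le k\}$,
\[
H_{1-\vep}(y)\le-x+\vep^{1/3}k+\frac{(y-y_0)^2}{2\sigma}\qquad\text{for all }y.
\]
Let $b':=((1-\vep)/s')^\kappa\le1$ and $u':=y_0/b'$. By \eqref{eq:comp}, on the same event,
\[
H_{s'}(u')\le-x+\vep^{1/3}k+\sup_y\Big\{K(y,1-\vep;u',s')-\frac{(y-y_0)^2}{2\sigma}\Big\}.
\]
The supremum is independent of $f$ and has the law of $\sigma^{1/3}\sup_y(\ca_2(y)-y^2/2)$. By Lemma \ref{lem:parabola}, with probability at least $\e^{-Ck^{7/2}}$ it is at most $-4k\sigma^{1/3}\le-2k\vep^{1/3}$. The second bound in \eqref{eq:ratio-} therefore yields
\[
\e^{-Ck^{7/2}}\,\P\{W\le k\}\le\P\{H_{s'}(u')\le-x-\vep^{1/3}k\}\le Cp\,\e^{-cmk}.
\]
Since $mk=m^{4/3}$ and $k^{7/2}=m^{7/6}$, this proves Step 2.

\smallskip
\emph{Step 3: the event $G:=\{V\le m,\ W>k\}$.}
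Condition on a profile $f$ in $G$, and pick $y_*$ with $f(y_*)>k+2(y_*-d)^2$. As $V\le m$ and $1/b\le27/26$, we have $|y_*-d|\le2\sqrt m\le d/6$. By \eqref{eq:Z},
\begin{align*}
\{Z(r)<0\}&\subset B:=\{\tilde R(y_*,r)<-k\},\\
\{Z(0)<0\}&\subset A:=\Big\{\sup_{y\le2d/3}\big[f(y)+\tilde R(y,0)-y^2/b\big]<0\Big\}.
\end{align*}
Lemma \ref{lem:mix} with $D=d/6$ and \eqref{eq:TW} give
\begin{equation}\label{eq:AB}
\P(A\cap B\mid f)\le C\e^{-ck^3}\,\P(A\mid f)+C\e^{-cr^3}.
\end{equation}

Next we compare $A$ with $\{Z(0)<0\}$. For $y>2d/3$ we have $y\ge r/2$ and $2y-d\ge y/2$. Since $V\le m\le r^2/8$,
\[
f(y)-\frac{y^2}b\le m+\frac{(y-d)^2-y^2}b=m-r(2y-d)\le-\frac{ry}4.
\]
So $A\cap\{Z(0)\ge0\}$ forces $\sup_{y\ge r/2}[\tilde R(y,0)-ry/4]\ge0$. By (L3) and a union bound, this has probability at most $C\e^{-cr^3}$. Thus
\[
\P(A\mid f)\le\P\{Z(0)<0\mid f\}+C\e^{-cr^3}.
\]
Insert this in \eqref{eq:AB} and integrate over $G$. Using $\P\{Z(0)<0\}=p$, \eqref{eq:V}, $k^3=m$ and $r\ge m$, we get
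\[
\P(\{Z(0)<0,\,Z(r)<0\}\cap G)\le C\e^{-cm}p+C\e^{-cr^3}\,p\,\e^{Cm^2}\le Cp\,\e^{-cm}.
\]
Adding the three steps completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:far}}

Let $v:=\max\{x,x',2\}$ and $t\ge v^{40}$. Since $p(x)p(x')\ge c\,\e^{-Cv^3}$, additive errors of size $C\e^{-cv^4}$ are harmless.

Suppose first that $\kappa=0$, so that $H(u)=\sup_y\{R(y,u)-(y-u)^2\}$. Restrict the supremum to $|y-u|\le t/3$. By (L3) and a union bound, this changes its value with probability at most $C\e^{-ct^3}$. Lemma \ref{lem:mix} applies with $D=t/3$ to the restricted suprema at $u=0$ and $u=t$, and the claim follows.

Now let $\kappa=1$. As in \cite{BaB24,BP25}, we discard a short initial time interval, in which the two geodesics may interact. Put $\vep:=v^{-30}$ and $\eta:=v^{-2}$. Let $(u,w)$ stand for $(0,x)$ or $(t,x')$, and write $q(y):=(y-\vep u)^2/(2\vep)$. By \eqref{eq:comp},
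\[
H(u)=\sup_y\Big\{H_\vep(y)+K(y,\vep;u,1)-\frac{2q(y)}{1-\vep}\Big\}.
\]
We have $\eta=\vep^{1/3}v^8$, and $q(y)\ge v^{26}/2$ when $|y-\vep u|>\eta$. So by (L2), (L3) and a union bound, the following hold outside an event of probability $C\e^{-cv^4}$:
\[
|H_\vep(y)|\le\eta+q(y)\ \text{ for all }y,\qquad K(y,\vep;u,1)\le q(y)\ \text{ for }|y-\vep u|>\eta.
\]
When they hold,
\[
K(\vep u,\vep;u,1)-\eta\le H(u)\le\eta+\max\Big\{0,\sup_{|y-\vep u|\le\eta}K(y,\vep;u,1)\Big\}.
\]
Thus, up to the exceptional event, $\{X(u)>w\}$ is contained in
\[
B_u:=\begin{cases}\{\sup_{|y-\vep u|\le\eta}K(y,\vep;u,1)>w-\eta\},&X=H,\\[1mm] \{K(\vep u,\vep;u,1)<-w+\eta\},&X=-H.\end{cases}
\]
The process $K(\cdot,\vep;u,1)$ has the law of $H_{1-\vep}$. Moreover $\eta\,\theta(w)\le1$, and for $X=H$ also $\eta\le4\theta(w)^{-2}$. Hence Lemma \ref{lem:cell} and \eqref{eq:ratio-} give $\P(B_u)\le Cp(w)$ in the respective cases.

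Finally, the starting points involved in $B_0$ and $B_t$ are at least $\vep t-2\eta\ge v^2$ apart, and their end points are $t$ apart. By (L2) and Lemma \ref{lem:mix},
\[
\P(B_0\cap B_t)\le\P(B_0)\P(B_t)+C\e^{-cv^6}\le Cp(x)p(x').
\]
This proves the proposition. \qed

\end{document}
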